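\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ep}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Spectrum of the Neumann--Poincar\'e operator on two nearly touching inclusions in three and higher dimensions}
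\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When two inclusions approach each other, eigenvalues of the Neumann--Poincar\'e operator, which are the plasmon resonances of the pair, move toward $\pm1/2$. Their asymptotics is known in two dimensions. In three dimensions only formal and numerical results have been available, even for spheres. We solve the problem in every dimension $d\ge3$. For two balls of arbitrary radii we enclose the spectrum between those of exactly solvable discrete operators. This gives a counting law with sharp remainder, and leads to explicit asymptotics of the extreme eigenvalues and of the number of negative eigenvalues. For general convex inclusions with non-degenerate contact we determine the asymptotics of each eigenvalue near $\pm1/2$ and the limiting distribution of the spectrum.
\end{abstract}

\tableofcontents

\section{Introduction}

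This paper describes what happens to the spectrum of the Neumann--Poincar\'e (NP) operator on two inclusions as the distance $\ep$ between them tends to zero. The eigenvalues of this operator give the permittivities at which the pair resonates, and a pair of nearly touching metallic spheres is a basic structure in plasmonics. The approach of the eigenvalues to $\pm1/2$ is also the spectral side of stress concentration in composites of high contrast. In the plane the answer has been known for more than a decade. We give the answer in all higher dimensions.

We begin with the definitions. Let $D=D_1\cup D_2\subset\R^d$, where $D_1$ and $D_2$ are bounded convex domains with $C^2$ boundaries at distance $\ep>0$, and let $\nn$ be the outward unit normal. The NP operator is
\begin{equation}\label{NP}
\cK^*\phi(x)=\int_{\p D}K(x,y)\phi(y)\,\df\sigma(y),\qquad K(x,y)=\frac{\ip{x-y,\nn_x}}{|\Sp^{d-1}|\,|x-y|^d}.
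\end{equation}
It is compact and its eigenvalues lie in $(-1/2,1/2]$. The eigenvalue $1/2$ is double. A number $\lambda\ne1/2$ is an eigenvalue exactly when the problem
\[
\begin{cases}
\Delta u=0&\text{in }\R^d\setminus\p D,\\
u|_+=u|_-,\quad \p_\nn u|_+=k\,\p_\nn u|_-&\text{on }\p D,\\
u(x)\to0&\text{as }|x|\to\infty
\end{cases}
\]
has a nonzero solution for $k=(2\lambda+1)/(2\lambda-1)$; here $+$ refers to the exterior. For $0\le\lambda<1/2$, let $N^+(\lambda)$ be the number of eigenvalues larger than $\lambda$, and $N^-(\lambda)$ the number of those smaller than $-\lambda$. Eigenvalues are always counted with multiplicity.

For two disks, the eigenvalues other than $1/2$ are $\pm\frac12\e^{-sn}$, $n\ge1$, where $s$ is of order $\sqrt\ep$ \cite{BT12,JK}. This is a consequence of the conformal invariance of the planar problem. Bonnetier and Triki \cite{BT13} treated planar inclusions of general shape. If the contact is non-degenerate, their result says that the $j$-th eigenvalue from either end is at distance $c_j\sqrt\ep+o(\sqrt\ep)$ from $\pm1/2$.

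If $d\ge3$, conformal invariance is lost, and so is the symmetry of the spectrum about $0$. For two spheres, separation of variables leads to an infinite three-term recurrence \cite{Ruppin}. Numerical solutions and approximate formulas are found in \cite{KG,Pendry,YA}, among others. The most complete picture is due to Schnitzer \cite{S15,S20}, who applied matched asymptotic expansions to two equal spheres in $\R^3$. It consists of three families of eigenvalues: one tends to $1/2$, with logarithmic corrections for axisymmetric modes, one tends to $-1/2$, and an ``anomalous'' one has limits in $(0,1/2)$. To our knowledge these predictions have not been proved, and the theorem of \cite{BT13} has had no counterpart for $d\ge3$. The Weyl law of Miyanishi and Rozenblum \cite{MR} concerns a different limit, in which the surface is fixed and $\lambda\to0$.

Our method comes from the work of Fukushima, Ji, Kang and Li \cite{FJKL} on the stress between two disks with imperfect bonding. Their interface condition is not conformally invariant either. They make the disks concentric nevertheless, observe that the conformal factor acts on Fourier coefficients as a discrete Laplacian, and control the resulting discrete Schr\"odinger equation by comparison with an exactly solvable case. We show that this plan works for the NP spectrum. Since we count eigenvalues, we compare quadratic forms, whereas \cite{FJKL} compares solutions. We mention that bispherical expansions have also been used for Steklov eigenvalues of eccentric shells \cite{DZ,HLL}.

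From now on $d\ge3$ and $\nu:=(d-2)/2$. Suppose first that $D_1$ and $D_2$ are balls of radii $r_1$ and $r_2$ centered on the $x_d$-axis. Define $s>0$ by
\[
\cosh s=\frac{(r_1+r_2+\ep)^2-r_1^2-r_2^2}{2r_1r_2},\quad\text{so that}\quad s\sim\sqrt{2\ep\,(r_1^{-1}+r_2^{-1})}\quad(\ep\to0).
\]
Write $x=(x',x_d)$. If $Y$ is a spherical harmonic of degree $m$ on $\Sp^{d-2}$, the functions $\phi(|x'|,x_d)Y(x'/|x'|)$ form an invariant subspace of $\cK^*$, which we call a \emph{sector of order $m$}. The whole space is a sum of sectors, $O((1+m)^{d-3})$ of which have order $m$. Let $N_m^\pm(\lambda)$ be the counting functions in one sector of order $m$, and put
\[
\kappa:=m+\nu,\qquad\beta:=\kappa-\tfrac12\ge0 .
\]
Let $\cN(\mu)$ be the dimension of the span of the spherical harmonics on $\Sp^{d-1}$ of degree less than $\mu-\nu$. Thus $\cN(\mu)=\frac2{(d-1)!}\mu^{d-1}+O((1+\mu)^{d-2})$. We write $\N_0=\{0,1,2,\dots\}$.

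\begin{theo}\label{main1}
Let $D_1,D_2$ be balls, let $\mu>0$ and $\lambda=\frac12\e^{-s\mu}$, and set
\[
Z(b):=\#\{n\in\N_0:\ n+\tfrac12+b<\mu\}.
\]
\begin{enumerate}[label={\rm(\roman*)}]
\item With $\gamma_-:=\nu(\e^{s\mu}+1)s^{-1}\sinh s$, we have
\begin{equation}\label{encl1}
Z\big(\sqrt{\beta^2+\gamma_-}\big)\le N_m^-(\lambda)\le Z(\beta)\le N_m^+(\lambda).
\end{equation}
If $\theta:=1-\nu\e^{s\mu}/\kappa>0$ and $\gamma_+:=\nu(\e^{s\mu}-1)(\theta s)^{-1}\sinh s<\beta^2$, then
\begin{equation}\label{encl2}
N_m^+(\lambda)\le Z\big(\sqrt{\beta^2-\gamma_+}\big).
\end{equation}
\item For each $\lambda_0>0$ there is $C$, depending only on $d$ and $\lambda_0$, such that if $s\le1$ and $\lambda\ge\lambda_0$, then $|N_m^\pm(\lambda)-Z(\beta)|\le C$ for all $m$, and
\begin{equation}\label{count}
|N^\pm(\lambda)-\cN(\mu)|\le C\left(1+\min\Big\{\mu,\frac1{\dist(\mu,\nu+\N_0)}\Big\}\right)^{d-2}.
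\end{equation}
\end{enumerate}
\end{theo}

In particular, for fixed $\lambda\in(0,1/2)$,
\[
N^\pm(\lambda)=\frac2{(d-1)!}\Big(\frac{|\log2\lambda|}s\Big)^{d-1}+O(s^{2-d}).
\]
The remainder is sharp. Indeed, by \eqref{count}, $N^\pm$ is within $O(1)$ of $\cN$ when $\dist(\mu,\nu+\N_0)\ge1/4$, and $\cN$ has jumps of order $\mu^{d-2}$.

We turn to individual eigenvalues. In a sector of order $m$, let $\lambda^+_{m,0}\ge\lambda^+_{m,1}\ge\cdots$ be the eigenvalues in $(0,1/2)$ and $\lambda^-_{m,0}\le\lambda^-_{m,1}\le\cdots$ the negative ones. We write
\[
\lambda^\pm_{m,n}=\pm\tfrac12\exp(-s\mu^\pm_{m,n}),
\]
and denote by $\psi=\Gamma'/\Gamma$ the digamma function.

\begin{theo}\label{main2}
Let $D_1,D_2$ be balls of fixed radii and fix $m,n\in\N_0$. The following hold as $\ep\to0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\mu^-_{m,n}\to n+\frac12+\sqrt{\beta^2+d-2}$.
\item If $(d,m)\ne(3,0)$, then $\mu^+_{m,n}=n+m+\nu+O(s\log^2s)$. If $(d,m)=(3,0)$, then $\mu^+_{0,n}=\mu_n^*+O(s\log^2s)$, where $\mu_n^*$ is the unique root in $(n+\frac12,n+\frac32)$ of
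\begin{equation}\label{digamma}
\psi\big(\tfrac12-\mu\big)=\log\frac1{2s}+\frac{c_1c_2}{c_1+c_2},\qquad c_j:=\psi(1)-\psi\Big(\frac{r_j}{r_1+r_2}\Big).
\end{equation}
In particular $\mu^+_{0,n}-n-\frac12\sim2/|\log\ep|$ in this case.
\item Let $r_1=r_2$, and consider the modes in a sector of order $m$ which are even under the reflection exchanging the balls. The $(n+1)$-th largest of their eigenvalues in $(0,1/2)$ converges to a number in $(0,1/2)$.
\item The total number of negative eigenvalues is finite, and
\[
N^-(0)\sim\frac2{(d-1)!}\Big(\frac{|\log\ep|}s\Big)^{d-1}.
\]
\end{enumerate}
\end{theo}

For $d=3$ and $r_1=r_2$, parts (i)--(iii) establish the three families of \cite{S20}; an equation of the type \eqref{digamma} was derived formally for that case in \cite{S15}. By (iv), two unit balls in $\R^3$ have about $|\log\ep|^2/(4\ep)$ negative eigenvalues. We also point out that for $m=1$ the limit in (i) is $n+\frac d2+\alpha$, where
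\[
\alpha=\tfrac12\Big(-(d-1)+\sqrt{(d-1)^2+4(d-2)}\Big)
\]
is the exponent in the optimal blow-up rate $\ep^{(\alpha-1)/2}$ of the gradient between insulating balls \cite{DLY,Yun}. So this exponent can be read off from the NP spectrum.

Our last theorem extends the result of Bonnetier and Triki to $d\ge3$, and adds the distribution of the spectrum. Let $D_1^0\subset\{x_d>0\}$ and $D_2\subset\{x_d<0\}$ be bounded convex $C^2$ domains which touch at $0$, and let $D_1=D_1^0+(0',\ep)$. Near $0$, the boundaries $\p D_1^0$ and $\p D_2$ are graphs of functions $\varphi_1$ and $\varphi_2$. We assume that
\begin{equation}\label{contact}
\varphi_1(x')-\varphi_2(x')=Qx'\cdot x'+o(|x'|^2),\qquad Q\text{ positive definite}.
\end{equation}
For a function $v$ on $\R^{d-1}$ let $|v|_{1/2}:=\|(-\Delta)^{1/4}v\|_{L^2}$, and set
\begin{align*}
\fa^+(v)&=\tfrac12|v|_{1/2}^2,&\fb^+(v)&=\int\frac{v^2\,\df x'}{1+Qx'\cdot x'},\\
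\fa^-(v)&=\int(1+Qx'\cdot x')|\nabla v|^2\,\df x',&\fb^-(v)&=2|v|_{1/2}^2 .
\end{align*}
Let $\sigma_j^\pm$ be the infimum of $\max_V\fa^\pm/\fb^\pm$ over the $j$-dimensional subspaces $V$ of $C_c^\infty(\R^{d-1})$. We shall see that $\fb^\pm$ is compact relative to $\fa^\pm$, so that $0<\sigma_j^\pm\to\infty$.

\begin{theo}\label{main3}
Assume \eqref{contact}. Let $\lambda_j^+$ be the $j$-th largest eigenvalue of $\cK^*$ below $1/2$, and $\lambda_j^-$ the $j$-th smallest eigenvalue. For each $j\ge1$ and each $\lambda\in(0,1/2)$, as $\ep\to0$,
\begin{gather}
\lambda_j^\pm=\pm\big(\tfrac12-\sigma_j^\pm\sqrt\ep\big)+o(\sqrt\ep),\label{edge}\\
N^\pm(\lambda)\sim\frac2{(d-1)!\sqrt{\det Q}}\Big(\frac{|\log2\lambda|}{2\sqrt\ep}\Big)^{d-1}.\label{weyl}
\end{gather}
\end{theo}

If $Q=cI$, the constants are explicit. Applying the three theorems to balls, for which $s\sim2\sqrt{c\ep}$, we see that the $\sigma_j^+$ are the numbers $\sqrt c\,(n+m+\nu)$ and the $\sigma^-_j$ are the numbers $\sqrt c\,(n+\frac12+\sqrt{\beta^2+d-2})$, each taken once per sector.

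The next three sections prove the three theorems in turn. Theorems \ref{main1} and \ref{main2} rest on the reduction to discrete Schr\"odinger operators. Theorem \ref{main3} is proved by rescaling the energies near the contact point and by computing traces of powers of $\cK^*$.

\section{Proof of Theorem \ref{main1}}

All functions are real valued. We write $T[g]$ for the quadratic form of $T$, and $\ind_\pm T$ for the largest dimension of a subspace on which $\pm T$ is positive definite.

For $f\in H^{1/2}(\p D)$, let $u$ be harmonic off $\p D$, equal to $f$ on $\p D$, and zero at infinity. Put
\[
\cI(f)=\int_D|\nabla u|^2,\qquad\cE(f)=\int_{\R^d\setminus D}|\nabla u|^2 .
\]
We use Poincar\'e's variational principle in the following form \cite{KPS}. The single layer potential conjugates $\cK^*$ on $H^{-1/2}(\p D)$ to the compact self-adjoint operator which represents the form $\frac12(\cE-\cI)$ with respect to the inner product $\cE+\cI$. The nonzero eigenvalues of $\cK^*$ on $L^2(\p D)$, and their algebraic multiplicities, are the same. The eigenvalue $1/2$ corresponds to locally constant $f$.

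\subsection{M\"obius transform}

After a translation, the balls are $D_1=\{t>s_1\}$ and $D_2=\{t<-s_2\}$ in the coordinates
\[
x=\frac{(\omega',\sinh t)}{w},\qquad w=\frac{\cosh t-\omega_d}{c_0},\qquad(t,\omega)\in\R\times\Sp^{d-1},
\]
where $c_0=r_1\sinh s_1=r_2\sinh s_2$ and $s_1+s_2=s$. The map $x\mapsto\e^{-t}\omega$ is a M\"obius transform which makes the two spheres concentric. The Euclidean metric is $w^{-2}(\df t^2+\df\omega^2)$, and
\[
\Delta(w^\nu v)=w^{\nu+2}(\p_t^2-\Lambda^2)v,\qquad\Lambda:=(-\Delta_{\Sp^{d-1}}+\nu^2)^{1/2}.
\]
On spherical harmonics of degree $\ell$ we have $\Lambda=\ell+\nu$. Define
\[
q=\e^{-s\Lambda},\quad M=\begin{pmatrix}1&q\\q&1\end{pmatrix},\quad P_j=\frac{\sinh s_j}{\cosh s_j-\omega_d},\quad G_j=\Lambda^{-1/2}P_j\Lambda^{-1/2},
\]
and $G=G_1\oplus G_2$. Write $u=w^\nu v$, let $v_1,v_2$ be the traces of $v$ on $t=s_1$ and $t=-s_2$, and put $g=(\Lambda^{1/2}v_1,\Lambda^{1/2}v_2)$. The map $f\mapsto g$ is an isomorphism onto $L^2(\Sp^{d-1})^2$ and preserves sectors.

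\begin{lemm}\label{forms}
We have $\cI(f)=(I-\nu G)[g]$ and $\cI(f)+\cE(f)=2M^{-1}[g]$.
\end{lemm}

\begin{proof}
We may assume that $f$ is smooth. Let $(z_1,z_2)=M^{-1}(v_1,v_2)$. Then
\[
v=\e^{-|t-s_1|\Lambda}z_1+\e^{-|t+s_2|\Lambda}z_2 .
\]
Indeed, the right side has the correct traces, and its product with $w^\nu$ vanishes at $x=\infty$ and is harmonic off $\p D$; the singularities at $t=\pm\infty$ are removable because $\Lambda\ge\nu$. On $\p D_1$ we have $\p_\nn=-w\p_t$ and $\df\sigma=w^{1-d}\df\omega$, so that
\[
u\,\p_\nn u\,\df\sigma=-v(\p_tv+\nu P_1v)\,\df\omega .
\]
From inside, $\p_tv=-\Lambda v_1$. By Green's formula the energy in $D_1$ is $(\Lambda-\nu P_1)[v_1]$, and similarly for $D_2$. In the total energy the terms with $P_j$ cancel, and the jumps of $\p_tv$ give $2\ip{\Lambda z_1,v_1}+2\ip{\Lambda z_2,v_2}$.
\end{proof}

Let $W_\lambda=I-(1-2\lambda)M^{-1}$. By the lemma, $\frac12(\cE-\cI)-\lambda(\cE+\cI)$ is the form of $\nu G-W_\lambda$. Therefore, in the whole space and in each sector,
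\begin{equation}\label{index}
N^+(\lambda)=\ind_-(W_\lambda-\nu G),\qquad N^-(\lambda)=\ind_+(W_{-\lambda}-\nu G).
\end{equation}
We call vectors $(g,g)$ even and vectors $(g,-g)$ odd. Then
\begin{equation}\label{W}
W_\lambda=\frac{2\lambda+q}{1+q}\ \text{ on even vectors},\qquad W_\lambda=\frac{2\lambda-q}{1-q}\ \text{ on odd vectors}.
\end{equation}

\subsection{A solvable family of discrete operators}

Fix a sector of order $m$ in $L^2(\Sp^{d-1})$. We identify it with $l^2=l^2(\N_0)$ through the orthonormal basis $e_n$ obtained by normalizing $|\omega'|^mY(\omega'/|\omega'|)C_n^\kappa(\omega_d)$, where $C_n^\kappa$ are the Gegenbauer polynomials. Then $\Lambda$ is multiplication by $n+\kappa$. Let $\cD$ be its form domain. By the Gegenbauer recurrence \cite[\S4.7]{Szego}, the operator $A:=\Lambda^{1/2}(1-\omega_d)\Lambda^{1/2}$ is given by
\[
(Ah)(n)=(n+\kappa)h(n)-a_nh(n+1)-a_{n-1}h(n-1),\quad a_n=\tfrac12\sqrt{(n+1)(n+2\kappa)}.
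\]
Since $a_n\le\frac14(2n+2\kappa+1)$ for $n\ge-1$, we have $a_n+a_{n-1}\le n+\kappa$. So $A$ is a weighted discrete Laplacian plus a nonnegative potential, and
\begin{equation}\label{Agrad}
A[h]\ge\sum_{n\ge0}\frac{n+1}2\big(h(n+1)-h(n)\big)^2,\qquad h\in\cD .
\end{equation}
The inverse of $G_j$ is the discrete Schr\"odinger operator
\begin{equation}\label{J}
J_j:=G_j^{-1}=\frac{A+(\cosh s_j-1)\Lambda}{\sinh s_j},
\end{equation}
with form domain $\cD$. We put $J=J_1\oplus J_2$. We have $G_j[g]=\sup_{h\in\cD}(2\ip{g,h}-J_j[h])$, and we define $A^{-1}[g]\in[0,\infty]$ by the same formula with $A$ in place of $J_j$. Then
\begin{equation}\label{GA}
J_j\ge\frac A{\sinh s_j},\qquad G_j\le(\sinh s_j)A^{-1},\qquad\sinh s_1+\sinh s_2\le\sinh s .
\end{equation}

The next lemma supplies the operators with which we compare. The Laguerre equation behind it also appears in the formal analysis of \cite{S20}, after a Hankel transform.

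\begin{lemm}\label{model}
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\beta^2+\gamma>0$, the form $\Lambda+\frac\gamma2A^{-1}$ on $\{g\in\cD:A^{-1}[g]<\infty\}$ is closed, and its spectrum consists of the simple eigenvalues $n+\frac12+\sqrt{\beta^2+\gamma}$, $n\in\N_0$. If $\beta>0$, its domain is $\cD$.
\item $J_j$ is unitarily equivalent to $\Lambda$. In particular $J_j\ge\kappa$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $b\ge0$ consider, on its maximal domain in $L^2(0,\infty)$, the form
\[
L_b[g]=\frac12\int_0^\infty\Big(yg'(y)^2+\frac{b^2}yg(y)^2+yg(y)^2\Big)\df y .
\]
The substitution $y=r^2$ turns it into the form of $\frac18(-\Delta+4r^2+4b^2r^{-2})$ on radial functions in the plane. As is well known, its eigenvalues are $n+\frac12+b$, with the complete system of eigenfunctions $y^b\e^{-y}L_n^{(2b)}(2y)$, where $L_n^{(2b)}$ are the Laguerre polynomials \cite[\S\S5.1, 5.7]{Szego}.

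Identify $e_n$ with the $n$-th normalized eigenfunction for $b=\beta$. Then $\Lambda=L_\beta$, and the Laguerre recurrence says that $A$ is multiplication by $y$. Since $\cD$ contains $C_c^\infty(0,\infty)$, we get $A^{-1}[g]=\int g^2/y\,\df y$. Hence $\Lambda+\frac\gamma2A^{-1}=L_b$ with $b^2=\beta^2+\gamma$, which is (a).

Let $T[g]=\int(yg'^2+\beta^2g^2/y)\,\df y$ and $\vartheta_j=\tanh(s_j/2)$. Then \eqref{J} reads
\begin{equation}\label{dil}
J_j=\tfrac12\big(\vartheta_jT+\vartheta_j^{-1}y\big),\qquad\text{while}\qquad\Lambda=\tfrac12(T+y).
\end{equation}
The unitary dilation $y\mapsto\vartheta_jy$ replaces $T$ by $\vartheta_j^{-1}T$, and so turns $J_j$ into $\Lambda$.
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of \eqref{encl1}]
By \eqref{W}, $\ind_-W_\lambda=\ind_+W_{-\lambda}=Z(\beta)$. Since $G\ge0$, the second and third inequalities follow from \eqref{index}.

The function $z\mapsto1-(1+\e^{-s\mu})/(1+\e^{-z})$ is convex on $[0,\infty)$, so it lies above its tangent at $z=s\mu$. Hence $W_{-\lambda}\ge s(\mu-\Lambda)/(\e^{s\mu}+1)$ on even vectors. Together with \eqref{GA} this gives
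\[
(W_{-\lambda}-\nu G)[(g,g)]\ge\frac{2s}{\e^{s\mu}+1}\Big(\mu-\Lambda-\frac{\gamma_-}2A^{-1}\Big)[g].
\]
The first inequality now follows from Lemma \ref{model}(a).
\end{proof}

To bound $N^+_m$ from above we may assume that $\mu\notin\kappa+\N_0$, because $N_m^+$ is left continuous in $\mu$ and $\gamma_+$ increases with $\mu$. Then $W_\lambda$ has a bounded inverse, which acts on $(l^2)^2$ as a matrix potential. Consider the discrete Schr\"odinger operator
\[
H:=J-\nu W_\lambda^{-1}.
\]
The following lemma is an instance of the classical inertia formula for Schur complements.

\begin{lemm}\label{inertia}
We have $N_m^+(\lambda)=\ind_-W_\lambda+\ind_-H=Z(\beta)+\ind_-H$.
\end{lemm}

\begin{proof}
For $g\in(l^2)^2$ and $h\in\cD^2$ we complete the square in two ways:
\begin{align*}
W_\lambda[g]+2\ip{g,h}+\nu^{-1}J[h]&=W_\lambda[g+W_\lambda^{-1}h]+\nu^{-1}H[h]\\
&=(W_\lambda-\nu G)[g]+\nu^{-1}J[h+\nu Gg].
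\end{align*}
Both changes of variables are bijective, and $J>0$. It remains to compare the negative indices and use \eqref{index}.
\end{proof}

By \eqref{W}, $W_\lambda^{-1}=1+(\e^{s\mu}-1)/(1-\e^{-s(\Lambda-\mu)})$ on odd vectors. Since $(1-\e^{-z})^{-1}\le1+z^{-1}$ for all real $z\neq0$, we obtain
\begin{equation}\label{pot}
W_\lambda^{-1}\le\e^{s\mu}+\frac{\e^{s\mu}-1}{s(\Lambda-\mu)}\ \text{ on odd vectors},\qquad W_\lambda^{-1}\le\e^{s\mu}\ \text{ on even vectors}.
\end{equation}

\begin{proof}[Proof of \eqref{encl2}]
Let $h=(h_1,h_2)$ and $p=h_1-h_2$. By \eqref{GA} and the Cauchy--Schwarz inequality, $J[h]\ge A[p]/\sinh s$. Since $J-\nu\e^{s\mu}\ge\theta J$, it follows from \eqref{pot} that
\[
H[h]\ge\frac\theta{\sinh s}H_0[p],\qquad H_0:=A-\frac{\gamma_+}{2(\Lambda-\mu)}.
\]
Thus $\ind_-H\le\ind_-H_0$. For $g,p\in\cD$, the definition of $A^{-1}$ gives
\begin{align*}
(\Lambda-\mu)\big[g+(\Lambda-\mu)^{-1}p\big]+\frac2{\gamma_+}H_0[p]&=(\Lambda-\mu)[g]+2\ip{g,p}+\frac2{\gamma_+}A[p]\\
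&\ge\Big(\Lambda-\frac{\gamma_+}2A^{-1}-\mu\Big)[g].
\end{align*}
By Lemma \ref{model}(a), $Z(\beta)+\ind_-H_0\le Z(\sqrt{\beta^2-\gamma_+})$. Now apply Lemma \ref{inertia}.
\end{proof}

\subsection{Counting the eigenvalues}

\begin{proof}[Proof of Theorem \ref{main1}{\rm(ii)}]
Constants in this proof depend only on $d$ and $\lambda_0$. Since $s\le1$ and $\e^{s\mu}\le1/(2\lambda_0)$, there is $m_0$ such that \eqref{encl2} applies for $m\ge m_0$, and
\begin{equation}\label{largem}
Z(\beta+C/m)\le N_m^\pm(\lambda)\le Z(\beta-C/m),\qquad m\ge m_0 .
\end{equation}
Also $0\le Z(\beta)-N_m^-(\lambda)\le1+\sqrt{\gamma_-}\le C$ for all $m$. So the first assertion follows once we show that $\ind_-H\le C$ for $m<m_0$.

Let $S=\{n\in\N_0:\mu<n+\kappa<2\mu\}$. Outside $S$ the fraction in \eqref{pot} is at most $(\e^{s\mu}-1)/(s\mu)\le\e^{s\mu}$. Therefore, for some constant $C_1>0$,
\[
H[h]\ge\sum_{j=1}^2\Big(\frac12J_j-2\nu\e^{s\mu}\Big)[h_j]+\frac1{2\sinh s}\sum_{j=1}^2\Big(A[h_j]-C_1\sum_{n\in S}\frac{h_j(n)^2}{n+\kappa-\mu}\Big).
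\]
By Lemma \ref{model}(b), the first sum is nonnegative on a subspace of bounded codimension. For the second, note that $(n+1)/2\ge c\mu$ on $S$ for some $c>0$, since $m<m_0$. Divide $S$ into blocks of at most $\lfloor c\mu/C_1\rfloor+1$ consecutive integers, using at most $C_1/c+2$ blocks. If $h_j$ vanishes at the first point $n'$ of a block $S'$, then
\[
C_1\sum_{n\in S'}\frac{h_j(n)^2}{n+\kappa-\mu}\le C_1\sum_{n\in S',\,n>n'}\frac{h_j(n)^2}{n-n'}\le c\mu\sum_{n\in S'}\big(h_j(n+1)-h_j(n)\big)^2 .
\]
By \eqref{Agrad}, the second sum is thus also nonnegative on a subspace of bounded codimension. Hence $\ind_-H\le C$.

The sum of $Z(\beta)$ over all sectors is $\cN(\mu)$. By \eqref{largem}, a sector of order $m\ge m_0$ has $N_m^\pm(\lambda)=Z(\beta)$ if $m\ge\mu+C$ or if $C/m<\dist(\mu,\nu+\N_0)$. Every other sector contributes a bounded error, and there are $O((1+L)^{d-2})$ sectors of order at most $L$. This proves \eqref{count}.
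\end{proof}

\section{Proof of Theorem \ref{main2}}

The radii are now fixed, so that $s_1/s=r_2/(r_1+r_2)+O(s^2)$ and $s_2/s=r_1/(r_1+r_2)+O(s^2)$.

\subsection{Eigenvalues near $-1/2$}

Fix $\mu>0$ and let $\lambda=\frac12\e^{-s\mu}$. As $s\to0$ we have $\gamma_-\to2\nu=d-2$. So \eqref{encl1} shows that $\mu^-_{m,n}$ is defined for small $s$ and that its upper limit is at most the number in (i).

For the converse, suppose that $N_m^-(\lambda)\ge n+1$ along a sequence $s\to0$. Choose orthonormal bases of $(n+1)$-dimensional spaces on which $W_{-\lambda}\ge\nu G$. Let $g$ be a unit vector in such a space, with even part $(g_e,g_e)/\sqrt2$. On odd vectors $W_{-\lambda}\le-\e^{-s\mu}$. On even vectors $s^{-1}W_{-\lambda}$ is multiplication by a decreasing sequence which is bounded above by $\mu$ and converges pointwise to $\frac12(\mu-\Lambda)$. Since $W_{-\lambda}[g]\ge0$, the odd part of $g$ tends to $0$, and
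\[
\sum_{k+\kappa\ge L}g_e(k)^2\le\frac{4\mu}{L-\mu}\qquad\text{for each $L>\mu$ and small $s$}.
\]
So, along a subsequence, the bases converge strongly to an orthonormal system of even vectors.

Let $g\to(\phi,\phi)/\sqrt2$ be a fixed linear combination of the basis vectors. Fatou's lemma gives
\[
\limsup s^{-1}W_{-\lambda}[g]\le\tfrac12(\mu-\Lambda)[\phi].
\]
For $p\in\cD$ we use $G_j[g_j]\ge2\ip{g_j,h}-J_j[h]$ with $h=(\sinh s_j)p/\sqrt2$. By \eqref{J}, $\liminf s^{-1}G[g]\ge\ip{\phi,p}-\frac12A[p]$. Taking the supremum over $p$, we get $\liminf s^{-1}G[g]\ge\frac12A^{-1}[\phi]$. Thus $\Lambda+\nu A^{-1}\le\mu$ on a space of dimension $n+1$, and Lemma \ref{model}(a) yields $\mu\ge n+\frac12+\sqrt{\beta^2+2\nu}$. This proves (i).

\subsection{Eigenvalues near $1/2$}

If $m\ge1$ and $\mu$ is bounded, then $\beta\geq1$, $\theta$ is bounded below by a positive number for small $s$, and $\gamma_+=O(s)$. So Theorem \ref{main1}(i) gives $\mu^+_{m,n}=n+\kappa+O(s)$.

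Let $m=0$, so that $\kappa=\nu$. One checks from \eqref{J} that the normalized ground state of $J_j$, with eigenvalue $\nu$, is
\[
\xi_j(k)=(1-\e^{-2s_j})^\nu\binom{k+2\nu-1}k^{1/2}\e^{-ks_j}.
\]
The kernel $\Xi$ of $B:=I-\nu G$ is spanned by $(\xi_1,0)$ and $(0,\xi_2)$. By Lemma \ref{forms}, the numbers $\tau_n:=1-2\lambda^+_{0,n}$ are the eigenvalues in $(0,1)$ of $MB$, hence of $B^{1/2}MB^{1/2}$. So they are the min-max values below $1$ of $M[\phi]/B^{-1}[\phi]$ on $\Xi^\perp$. Let $\hat\tau_0\le\hat\tau_1\le\cdots$ be the min-max values of $M[\phi]/\|\phi\|^2$ on $\Xi^\perp$.

\begin{lemm}\label{ranktwo}
If $s$ is small and $\hat\tau_n<1$, then $0\le\tau_n^{-1}-\hat\tau_n^{-1}\le C\log^2s$.
\end{lemm}

\begin{proof}
On $\Xi^\perp$ we have $G\le(\nu+1)^{-1}$, hence $I\le B^{-1}\le I+\nu(\nu+1)G$. It suffices to show that $G\le C(\log^2s)M$.

Given $h\in\cD$, choose an integer $k'\in[1/s,2/s]$ with $h(k')^2\le Cs\|h\|^2\le CsJ_j[h]$. For $k\le1/s$, \eqref{Agrad} and \eqref{GA} give $(h(k)-h(k'))^2\le Cs|\log s|J_j[h]$. Hence $G_j[e_k]=\sup_hh(k)^2/J_j[h]\le Cs|\log s|$ for these $k$. By the triangle and Cauchy--Schwarz inequalities,
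\begin{align*}
G_j[\phi]&\le Cs|\log s|\Big(\sum_{k\le1/s}|\phi(k)|\Big)^2+C\sum_{k>1/s}\phi(k)^2\\
&\le C\log^2s\sum_k\min\{s(k+\nu),1\}\,\phi(k)^2 .
\end{align*}
Since $M\ge1-q\ge\frac12\min\{s\Lambda,1\}$, the lemma follows.
\end{proof}

Write $\hat\tau_n=1-\e^{-s\hat\mu_n}$. If $\hat\mu_n$ is bounded, the lemma gives $\mu^+_{0,n}=\hat\mu_n+O(s\log^2s)$. So it remains to find $\hat\mu_n$ up to $O(s)$.

Let $d\ge4$, so that $\nu\ge1$. The min-max principle gives $\hat\mu_n\ge n+\nu$. If $\phi$ is an odd unit vector supported in $\{0,\dots,n\}$, then $\|M\phi\|=O(s)$, and the projection $\Pi\phi$ of $\phi$ onto $\Xi$ has norm $O(s^\nu)=O(s)$. Hence $M[\phi-\Pi\phi]\le1-\e^{-s(n+\nu)}+O(s^2)$ and $\|\phi-\Pi\phi\|^2=1+O(s^2)$. So $\hat\mu_n=n+\nu+O(s)$.

Let $d=3$, $\mu\in(n+\frac12,n+\frac32)$ and $\tau=1-\e^{-s\mu}$. Then $\ind_-(M-\tau)=n+1$. Let $F$ be the restriction to $\Xi$ of the form of $(M-\tau)^{-1}$. If $F$ is non-degenerate, then $(l^2)^2$ is the direct sum of $\Xi^\perp$ and $(M-\tau)^{-1}\Xi$, and these subspaces are orthogonal for the form of $M-\tau$. Hence
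\begin{equation}\label{Fcount}
\#\{k:\hat\tau_k<\tau\}=n+1-\ind_-F .
\end{equation}
Here $\xi_j(k)$ is a multiple of $\e^{-s_j(k+1/2)}$. Inverting the $2\times2$ matrix $M-\tau$ and rescaling the two basis vectors of $\Xi$, we find that $F$ has the matrix
\[
\begin{pmatrix}\Phi(s_1/s)&-\Phi(1)\\-\Phi(1)&\Phi(s_2/s)\end{pmatrix},\qquad\Phi(p):=2s\sum_{k=0}^\infty\frac{\e^{-pz_k}}{1-\e^{-z_k}},\quad z_k=2s\big(k+\tfrac12-\mu\big).
\]
The function $\e^{-pz}/(1-\e^{-z})-\e^{-z}/z$ is smooth and decays exponentially at $+\infty$ together with its derivative. By Gauss's formula, its integral over $(0,\infty)$ is $-\psi(p)$. So its Riemann sum over the points $z_k$ is $-\psi(p)+O(s)$. Moreover,
\[
\sum_{k=0}^\infty\frac{\e^{-t(k+c)}}{k+c}=-\log t+\psi(1)-\psi(c)+O(t)\qquad(t\to0)
\]
uniformly for bounded non-integer $c$. Indeed, the derivative of the left side is $-1/t+O(1)$, and the constant is found by comparison with $c=1$. Therefore
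\[
\Phi(p)=\log\frac1{2s}-\psi\big(\tfrac12-\mu\big)+\psi(1)-\psi(p)+O(s),
\]
uniformly in $\mu$ and locally uniformly in $p\in(0,1]$.

The differences $\tilde c_j:=\Phi(s_j/s)-\Phi(1)$ thus equal $c_{3-j}+O(s)$ and are positive. The form of the matrix takes the positive value $\tilde c_1+\tilde c_2$ at $(1,1)$, and its determinant is
\[
(\tilde c_1+\tilde c_2)\Phi(1)+\tilde c_1\tilde c_2=(\tilde c_1+\tilde c_2)\big(\psi(\tfrac12-\mu_n^*)-\psi(\tfrac12-\mu)+O(s)\big).
\]
On $(n+\frac12,n+\frac32)$ the function $\psi(\frac12-\mu)$ decreases from $+\infty$ to $-\infty$ with slope at most $-1$, and it behaves like $(\mu-n-\frac12)^{-1}$ at the left end. So $\mu_n^*$ is well defined and $\mu_n^*-n-\frac12\sim1/|\log s|$. For large $C$, we get $\ind_-F=1$ at $\mu=\mu_n^*-Cs$ and $\ind_-F=0$ at $\mu=\mu_n^*+Cs$, with $F$ non-degenerate in both cases. By \eqref{Fcount}, $\hat\mu_n=\mu_n^*+O(s)$. This proves (ii).

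\subsection{The anomalous family}

If $r_1=r_2$, then $J_1=J_2$, and the even modes correspond to even vectors. On these, for $\lambda>0$,
\[
W_\lambda^{-1}=F_\lambda(s\Lambda)>0,\qquad F_\lambda(z):=\frac{1+\e^{-z}}{2\lambda+\e^{-z}}.
\]
By the proof of Lemma \ref{inertia}, the number of even eigenvalues above $\lambda$ is $\ind_-(J_1-\nu F_\lambda(s\Lambda))$. This is the number of eigenvalues above $1$ of $\nu J_1^{-1/2}F_\lambda(s\Lambda)J_1^{-1/2}$.

The dilation used after \eqref{dil} turns $J_1$ into $\Lambda$, and $s\Lambda$ into $\frac s{2\vartheta_1}(T+\vartheta_1^2y)$ with $\vartheta_1=\tanh(s/4)$. By monotone convergence of forms, the last operator tends in the strong resolvent sense to $2T$, where $T$ now denotes the closure of the form on $\cD$. Since $\Lambda^{-1/2}$ is compact and $F_\lambda$ is bounded and continuous, our operator converges in norm to
\[
C_\lambda:=\nu\Lambda^{-1/2}F_\lambda(2T)\Lambda^{-1/2}.
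\]

Let $\chi_0(\lambda)\ge\chi_1(\lambda)\ge\dots>0$ be the eigenvalues of $C_\lambda$. They are continuous and strictly decreasing in $\lambda$, because $F_\lambda\ge\frac{2\lambda'+1}{2\lambda+1}F_{\lambda'}$ on $[0,\infty)$ for $\lambda<\lambda'$. We have $\chi_k(1/2)=\nu/(k+\kappa)<1$, except when $m=k=0$, which accounts for the eigenvalue $1/2$. On the other hand, $\chi_k(\lambda)>1$ for small $\lambda$. To see this, take a $(k+1)$-dimensional subspace of $C_c^\infty(0,\infty)$ and replace its elements $h(y)$ by $h(Ly)$. On unit vectors of the new space, $\Lambda[h]\le CL$ and $T[h]\ge cL$. As $\lambda\downarrow0$, $F_\lambda(2T)[h]$ increases to $1+\e^{2T}[h]$, which is at least $\e^{2cL}$ by Jensen's inequality. By compactness of the unit sphere, $\nu F_\lambda(2T)>\Lambda$ on this space if $L$ is large and $\lambda$ is small.

So, apart from the exception above, $\chi_k(\lambda)=1$ has a unique root in $(0,1/2)$, and the $(k+1)$-th largest even eigenvalue converges to it. This proves (iii).

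\subsection{The number of negative eigenvalues}

We use \eqref{index} with $\lambda=0$ in the whole space. Since $P_j\ge\tanh(s_j/2)$, we have $\nu G\ge cs\Lambda^{-1}$. Also, $W_0$ is negative on odd vectors and at most $q$ on even vectors. So $N^-(0)$ is at most the number of eigenvalues $l$ of $\Lambda$ with $sl\,\e^{-sl}>cs^2$. Hence $N^-(0)\le\cN\big((2+o(1))|\log s|/s\big)$.

For the lower bound, fix $\eta\in(0,1)$, put $L=(2-\eta)|\log s|/s$, and let $V$ be the spectral subspace $\{\Lambda<L\}$. For $g\in V$ we have $W_0[(g,g)]\ge s^{2-\eta}\|g\|^2$. The mean of $P_j$ over $\Sp^{d-1}$ is at most
\[
Cs\int_0^\pi\frac{t^{d-2}}{s^2+t^2}\,\df t\le Cs|\log s| .
\]
By the addition theorem for spherical harmonics, the compression of $\nu(G_1+G_2)$ to $V$ therefore has trace at most
\[
Cs|\log s|\tr(\Lambda^{-1}|_V)\le Cs|\log s|L^{d-2}\le Cs^2L^{d-1}.
\]
So at most $Cs^\eta L^{d-1}$ of its eigenvalues are $\ge s^{2-\eta}$, and $N^-(0)\ge\cN(L)-Cs^\eta L^{d-1}$. Since $\eta$ is arbitrary and $2|\log s|\sim|\log\ep|$, (iv) follows. \qed

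\section{Proof of Theorem \ref{main3}}

Let $\Omega=\R^d\setminus\overline D$ and $\delta(x')=\ep+\varphi_1(x')-\varphi_2(x')$. Fix a small $R>0$ such that $\delta$ is comparable to $\ep+|x'|^2$ for $|x'|\le2R$, and put
\[
\Omega_r=\{|x'|<r,\ \varphi_2(x')<x_d<\ep+\varphi_1(x')\}.
\]
Note that $\delta(\sqrt\ep x')/\ep\to1+Qx'\cdot x'$ locally uniformly. Constants in this section do not depend on $\ep$.

We use the usual auxiliary function for a narrow gap, which goes back to Keller \cite{Keller}. It is a Lipschitz function $\chi:\R^d\to[0,1]$, supported in a fixed ball, such that
\[
\chi=1\text{ on }D_1,\quad\chi=0\text{ on }D_2,\quad\chi=\frac{x_d-\varphi_2}\delta\text{ in }\Omega_R,\quad|\nabla\chi|\le C\text{ outside }\Omega_R .
\]
In $\Omega_R$ it satisfies $|\nabla\chi|^2\le\delta^{-2}+C\delta^{-1}$.

\subsection{Rescaling near the contact point}

Let $X^\pm$ be the completion of $C_c^\infty(\R^{d-1})$ with respect to $\fa^\pm$. The space $X^+$ is the trace space of $\{U\in L^{d/\nu}(\R^d_+):\nabla U\in L^2\}$, and $|v|_{1/2}^2$ is the least Dirichlet energy of an extension of $v$. It embeds in $L^{(d-1)/\nu}(\R^{d-1})$. By H\"older's inequality,
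\begin{equation}\label{tail}
\int_{|x'|>L}\frac{v^2\,\df x'}{1+|x'|^2}\le\frac CL\|v\|_{L^{(d-1)/\nu}}^2 .
\end{equation}
By Rellich's theorem, $\fb^+$ is therefore compact on $X^+$.

The identity $(d-1)\int v^2=-2\int v\,x'\cdot\nabla v$ shows that $X^-$ embeds in $H^1(\R^{d-1})$. Fix $\eta\in C_c^\infty(\{|x'|<R\})$ with $0\le\eta\le1$ and $\eta=1$ for $|x'|\le R/2$. The function $v^L=(1-\eta(\cdot/L))v$ satisfies
\[
|v^L|_{1/2}^2\le\|v^L\|_{L^2}\|\nabla v^L\|_{L^2}\le C\fa^-(v)/L .
\]
So $X^-$ embeds compactly in $X^+$, that is, $\fb^-$ is compact on $X^-$.

Put $v_\ep(x')=\ep^{-\nu/2}v(x'/\sqrt\ep)$, and denote the inverse scaling by $\widetilde V(x')=\ep^{\nu/2}V(\sqrt\ep x')$. These scalings preserve $|\cdot|_{1/2}$ and the norm of $L^{(d-1)/\nu}$. If $V$ is supported in $\{|x'|\le R\}$, let $\iota_jV$ be the function on $\p D_j$ which equals $V(x')$ on the graph and $0$ elsewhere. If $f$ is a function on $\p D_j$, we define $\widetilde f$ by regarding $f$ on the graph as a function of $x'$, $|x'|<R$, extended by zero. Let $\cI_j$ be the part of $\cI$ which comes from $D_j$.

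\begin{lemm}\label{half}
\begin{enumerate}[label={\rm(\alph*)}]
\item If $f^\ep$ is bounded in $H^{1/2}(\p D_j)$ as $\ep\to0$, then $\widetilde{f^\ep}$ is bounded in $L^{(d-1)/\nu}$. Along a subsequence it converges in $L^2_{\rm loc}$ to some $v\in X^+$ with $|v|_{1/2}^2\le\liminf\cI_j(f^\ep)$.
\item We have $\|\iota_jV\|_{H^{1/2}}\le C|V|_{1/2}$, and $\cI_j(\iota_jv_\ep)\to|v|_{1/2}^2$ for $v\in C_c^\infty$.
\end{enumerate}
\end{lemm}

\begin{proof}
Take $j=2$; the other case is the same. For small $\ep$, the map $\Psi_\ep(x)=(\sqrt\ep x',\varphi_2(\sqrt\ep x')-\sqrt\ep x_d)$ sends any given bounded subset of $\R^d_+$ into $D_2$, and $\ep^{-1/2}\nabla\Psi_\ep$ converges locally uniformly to an orthogonal matrix. The harmonic extensions $u^\ep$ of $f^\ep$ are bounded in $H^1(D_2)$, hence in $L^{d/\nu}(D_2)$, and their traces are bounded in $L^{(d-1)/\nu}(\p D_2)$. So a subsequence of $\ep^{\nu/2}u^\ep\circ\Psi_\ep$ converges weakly in $H^1$ on bounded sets to some $U\in L^{d/\nu}(\R^d_+)$ with $\int|\nabla U|^2\le\liminf\cI_2(f^\ep)$. The traces converge in $L^2_{\rm loc}$, which proves (a).

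The inequality in (b) holds because $\|V\|_{L^2}\le C\|V\|_{L^{(d-1)/\nu}}\le C|V|_{1/2}$. The lower bound for $\cI_j(\iota_jv_\ep)$ then follows from (a). For the upper bound, transplant by $\Psi_\ep$ a compactly supported extension of $v$ whose energy is close to $|v|^2_{1/2}$.
\end{proof}

We shall apply the following standard criterion with $(\fa,\fb,X,\sigma_j)=(\fa^\pm,\fb^\pm,X^\pm,\sigma_j^\pm)$.

\begin{lemm}\label{minmax}
Let $\fa_\ep>0$ and $\fb_\ep\ge0$ be quadratic forms on a space $Y_\ep$, and let $\sigma_j(\ep)$ be the min-max values of $\fa_\ep/\fb_\ep$. Suppose that there are linear maps $E_\ep$ into $Y_\ep$, defined on each $v\in C_c^\infty$ for small $\ep$, and linear maps $R_\ep:Y_\ep\to L^2_{\rm loc}(\R^{d-1})$ with the following properties.
\begin{enumerate}[label={\rm(\Alph*)}]
\item $\limsup\fa_\ep(E_\ep v)\le\fa(v)$ and $\liminf\fb_\ep(E_\ep v)\ge\fb(v)$.
\item If $\fa_\ep(f^\ep)$ is bounded along a sequence $\ep\to0$, then along a subsequence $R_\ep f^\ep\to v\in X$ in $L^2_{\rm loc}$, with $\fa(v)\le\liminf\fa_\ep(f^\ep)$ and $\fb(v)\ge\limsup\fb_\ep(f^\ep)$.
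\end{enumerate}
Then $\sigma_j(\ep)\to\sigma_j$ for every $j$.
\end{lemm}

\begin{proof}
On a $j$-dimensional subspace of $C_c^\infty$, the forms $\fa_\ep\circ E_\ep$ and $\fb_\ep\circ E_\ep$ are bounded by (A) and (B). Their limit points are $\le\fa$ and $\ge\fb$, respectively. Hence $\limsup\sigma_j(\ep)\le\sigma_j$.

Next take a sequence along which $\sigma_j(\ep)$ tends to its lower limit $\sigma$. Choose $\fb_\ep$-orthonormal vectors $f^\ep_1,\dots,f^\ep_j$ such that $\fa_\ep\le(\sigma+o(1))\fb_\ep$ on their span. By (B) we may assume that $R_\ep f_i^\ep\to v_i$. Applying (B) to $\sum t_if_i^\ep$ gives $\fb(\sum t_iv_i)\ge|t|^2$ and $\fa(\sum t_iv_i)\le\sigma|t|^2$ for all $t\in\R^j$. Since $C_c^\infty$ is dense in $X$, we get $\sigma_j\le\sigma$.
\end{proof}

\subsection{Eigenvalues near $1/2$}

Let $Y_\ep$ be $H^{1/2}(\p D)$ modulo locally constant functions $c$, and put
\[
\fa_\ep(f)=\cI(f),\qquad\fb_\ep(f)=\sqrt\ep\,\min_c\cE(f+c).
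\]
The minimizing representatives form the orthogonal complement, for $\cE+\cI$, of the eigenspace of $1/2$. So the variational principle gives $\sqrt\ep\,\sigma_j(\ep)=(\frac12-\lambda_j^+)/(\frac12+\lambda_j^+)$ whenever the left side is less than $1$. To prove \eqref{edge} for $\lambda_j^+$ it thus suffices to check (A) and (B).

Let $E_\ep v=\frac12(\iota_1v_\ep,-\iota_2v_\ep)$. By Lemma \ref{half}(b), $\fa_\ep(E_\ep v)\to\fa^+(v)$. Integrating $|\p_du|^2$ along vertical segments in $\Omega_R$ and rescaling, we get
\[
\fb_\ep(E_\ep v)\ge\min_{t\in\R}\int_{|x'|<R/\sqrt\ep}\frac{(v+t)^2}{\delta(\sqrt\ep x')/\ep}\,\df x' .
\]
Since $d\ge3$, the coefficient of $t^2$ tends to infinity, while that of $t$ stays bounded. So the right side tends to $\fb^+(v)$, and (A) holds.

For (B), represent $f=(f_1,f_2)$ so that its harmonic extension has mean zero in each $D_j$. Let $g(x')=f_1-f_2$ be the difference of the values on the two graphs, and set $R_\ep f=\widetilde g=\widetilde f_1-\widetilde f_2$. Suppose that $\cI(f)\le C$. The harmonic extensions of $f_j$ then extend further to functions $U_j$ which are bounded in $H^1(\R^d)$. The function $U_2+\chi(U_1-U_2)$ equals $f$ on $\p D$. The one-dimensional Poincar\'e inequality on vertical segments gives $\|(U_1-U_2-g)/\delta\|_{L^2(\Omega_R)}\le C$. By the bounds on $\nabla\chi$,
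\[
\cE(f)^{1/2}\le\Big(\int_{|x'|<R}\frac{g^2}\delta\,\df x'\Big)^{1/2}+C,
\]
and therefore
\begin{equation}\label{upperb}
\fb_\ep(f)^{1/2}\le\Big(\int_{|x'|<R/\sqrt\ep}\frac{\widetilde g^{\,2}\,\df x'}{\delta(\sqrt\ep x')/\ep}\Big)^{1/2}+C\ep^{1/4}.
\end{equation}
By Lemma \ref{half}(a), $\widetilde f_j\to v_j$ along a subsequence, and $v=v_1-v_2$ satisfies
\[
\fa^+(v)\le|v_1|_{1/2}^2+|v_2|_{1/2}^2\le\liminf\cI(f).
\]
By \eqref{tail}, the integral in \eqref{upperb} converges to $\fb^+(v)$. This is (B).

\subsection{Eigenvalues near $-1/2$}

Now let $Y_\ep=H^{1/2}(\p D)$, $\fa_\ep=\ep^{-1/2}\cE$ and $\fb_\ep=\cI$. Then $\sqrt\ep\,\sigma_j(\ep)=(\frac12+\lambda_j^-)/(\frac12-\lambda_j^-)$ whenever the left side is less than $1$, and again we only have to check (A) and (B).

Let $E_\ep v=(\iota_1v_\ep,\iota_2v_\ep)$. By Lemma \ref{half}(b), $\fb_\ep(E_\ep v)\to\fb^-(v)$. The test function which equals $v_\ep(x')$ in $\Omega_R$ and $0$ in the rest of $\Omega$ gives $\fa_\ep(E_\ep v)\le\ep^{-1/2}\int\delta|\nabla v_\ep|^2\to\fa^-(v)$. This is (A).

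For (B) we average across the gap, as is done for the insulated problem in \cite{DLY}. Let $u$ be the harmonic extension of $f$ to $\Omega$, and put
\[
\bar u(x')=\int_0^1u\big(x',\varphi_2(x')+t\delta(x')\big)\,\df t,\qquad V=\eta\bar u,\qquad R_\ep f=\widetilde V .
\]
Differentiating under the integral sign, we find
\begin{equation}\label{avg}
\int_{|x'|<r}\delta|\nabla\bar u|^2\,\df x'\le(1+Cr)^2\cE(f),\qquad r\le R .
\end{equation}
The sets $\Omega\setminus\overline{\Omega_{R/2}}$ are connected exterior domains which are Lipschitz uniformly in $\ep$. By the Sobolev inequality in these domains, the $L^2$ norm of $u$ over their intersection with a fixed ball is at most $C\cE(f)^{1/2}$. Consequently $\int\delta|\nabla V|^2\le C\cE(f)$.

Regard $V$ as a function on $\Omega$ which is independent of $x_d$ in $\Omega_R$ and vanishes elsewhere, and put $z=u-V$. In $\Omega_{R/2}$ the function $z$ has mean zero on each vertical segment. The Poincar\'e inequality there, and the $L^2$ bound elsewhere, give
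\[
\int_\Omega\big(|\nabla z|^2+z^2|\nabla\chi|^2\big)\le C\cE(f).
\]
So $\chi z$, extended by zero into $D_2$, has energy at most $C\cE(f)$ in $\R^d\setminus D_1$. Its trace on $\p D_1$ is $f_1-\iota_1V$. Likewise $(1-\chi)z$ extends by zero into $D_1$ and has the trace $f_2-\iota_2V$ on $\p D_2$. The trace inequality in the exterior of a single inclusion yields
\begin{equation}\label{close}
\|f_j-\iota_jV\|_{H^{1/2}(\p D_j)}^2\le C\cE(f),\qquad j=1,2 .
\end{equation}

Suppose now that $\cE(f)\le C\sqrt\ep$. Then $\widetilde V$ is bounded in $X^-$. A subsequence converges to some $v$, weakly in $X^-$ and strongly in $X^+$. Using \eqref{avg} with $r=L\sqrt\ep$ and then letting $L\to\infty$, we get $\fa^-(v)\le\liminf\fa_\ep(f)$. For $v'\in C_c^\infty$, \eqref{close} and Lemma \ref{half}(b) give
\[
\limsup\big|\cI_j(f_j)^{1/2}-|v'|_{1/2}\big|\le C|v-v'|_{1/2}.
\]
Letting $v'\to v$, we obtain $\cI(f)\to\fb^-(v)$. This is (B), and \eqref{edge} is proved.

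\subsection{Distribution of the eigenvalues}

For $x\in\p D$ let $\varrho(x)$ be the distance from $x$ to the other inclusion. It is comparable to $\ep+|x|^2$, so that $\varrho(y)\le C(\varrho(x)+|x-y|^2)$. Suppose that $x$ and $y$ lie on different components, and let $y^*$ be the point closest to $y$ on the component of $x$. Then $|x-y^*|\le2|x-y|$ and $|\ip{x-y^*,\nn_x}|\le C|x-y^*|^2$. Hence the kernel in \eqref{NP} satisfies
\begin{equation}\label{kernel}
|K(x,y)|\le C\,\frac{\min\{\varrho(x),\varrho(y)\}+|x-y|^2}{|x-y|^d},\qquad|x-y|\ge\max\{\varrho(x),\varrho(y)\}.
\end{equation}
We split $\cK^*=\cK_0+\cK_1$ on $L^2(\p D)$. The kernel $K_1$ of $\cK_1$ equals $K$ if $x,y$ lie on different components and $|x-y|^2\le\varrho(x)$, and is zero otherwise. We denote the Schatten norms by $\|\cdot\|_p$; see \cite{Simon} for their H\"older inequality and for Lidskii's theorem.

\begin{lemm}\label{trace}
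For each integer $p\ge4d$,
\[
\lim_{\ep\to0}\ep^{(d-1)/2}\tr(\cK^*)^p=\begin{cases}2^{2-p}(2p)^{1-d}(\det Q)^{-1/2}&\text{if $p$ is even},\\0&\text{if $p$ is odd}.\end{cases}
\]
\end{lemm}

\begin{proof}
The kernel of $\cK_0$ is bounded by $C|x-y|^{2-d}$, and a ball of radius $r$ meets $\p D$ in a set of area at most $Cr^{d-1}$. By the usual composition estimate for weakly singular kernels, $(\cK_0^{\mathsf T}\cK_0)^d$ has a uniformly bounded kernel. Thus $\|\cK_0\|_p\le C$ for $p\ge4d$.

By \eqref{kernel}, $|K_1(x,y)|\le C\varrho(x)|x-y|^{-d}$. So for $L\ge1$,
\begin{equation}\label{K1}
\begin{gathered}
|K_1(x,y)|\le C\max\{\varrho(x),\varrho(y)\}^{1-d},\\
\int_{|x-y|\ge L\varrho(x)}|K_1(x,y)|\,\df\sigma(y)\le\frac CL .
\end{gathered}
\end{equation}
We also have $\int|K_1(x,y)|\,\df\sigma(x)\le C$ by \eqref{kernel}. Thus $\cK_1$ is uniformly bounded by Schur's test, and
\[
\|\cK_1\|_p^p\le C\|\cK_1\|_2^2\le C\int_{\p D}\varrho^{1-d}\,\df\sigma\le C\ep^{-(d-1)/2}.
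\]
H\"older's inequality now gives $\tr(\cK^*)^p-\tr\cK_1^p=o(\ep^{-(d-1)/2})$. Since $\cK_1$ exchanges the two components, $\tr\cK_1^p=0$ for odd $p$.

Let $p$ be even. Then $\tr\cK_1^p=\int_{\p D}k_p\,\df\sigma$, where
\[
k_p(x)=\int K_1(y_0,y_1)\cdots K_1(y_{p-1},y_p)\,\df\sigma(y_1)\cdots\df\sigma(y_{p-1}),\qquad y_0=y_p=x .
\]
Apply the first bound in \eqref{K1} to the last factor, and the second bound to the others. This gives $|k_p|\le C\varrho^{1-d}$. It also shows that the chains with $|y_{i+1}-y_i|\ge L\varrho(y_i)$ for some $i\le p-2$ contribute at most $C\varrho(x)^{1-d}/L$. The other chains stay within distance $C_L\varrho(x)$ of $x$, because $\varrho(y_{i+1})\le|y_{i+1}-y_i|$.

Fix $X\in\R^{d-1}$, let $x$ be the point of either graph with $x'=\sqrt\ep X$, and substitute $y_i'=x'+\delta(x')Y_i$. Locally uniformly in the $Y_i$, for points on alternate graphs,
\[
\delta(x')^{d-1}K_1(y_i,y_{i+1})\to-\tfrac12\mathcal P(Y_i-Y_{i+1}),\qquad\mathcal P(Y)=\frac2{|\Sp^{d-1}|(1+|Y|^2)^{d/2}}.
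\]
Here $\mathcal P$ is the Poisson kernel of the half-space at height $1$. Its $p$-fold convolution is the Poisson kernel at height $p$. Letting $\ep\to0$ and then $L\to\infty$, we obtain
\[
\ep^{d-1}k_p(x)\to\frac{2^{1-p}p^{1-d}}{|\Sp^{d-1}|}(1+QX\cdot X)^{1-d}.
\]
We integrate over both graphs by dominated convergence; the rest of $\p D$ contributes $O(1)$ to the trace. Since $\int(1+QX\cdot X)^{1-d}\df X=2^{1-d}|\Sp^{d-1}|(\det Q)^{-1/2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{weyl}]
Let $\mathfrak m_\ep$ be $\ep^{(d-1)/2}$ times the counting measure of the nonzero eigenvalues. Let $\mathfrak m$ be the even measure on $[-\frac12,\frac12]\setminus\{0\}$ with
\[
\mathfrak m\big((\lambda,\tfrac12]\big)=\frac2{(d-1)!\sqrt{\det Q}}\Big(\frac{|\log2\lambda|}2\Big)^{d-1},\qquad0<\lambda<\tfrac12 .
\]
The substitution $2\lambda=\e^{-t}$ shows that $\int\lambda^p\,\df\mathfrak m$ equals the limit in Lemma \ref{trace}. By Lidskii's theorem, all moments of the finite positive measures $\lambda^{4d}\mathfrak m_\ep$ therefore converge to those of $\lambda^{4d}\mathfrak m$. By the Weierstrass theorem these measures converge weakly. Since $\mathfrak m$ has no atoms, \eqref{weyl} follows.
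\end{proof}

\section*{Discussion}\addcontentsline{toc}{section}{\protect\numberline{}Discussion}

For two balls, the difference between the planar problem and the higher-dimensional one is the single term $\nu G$ in Lemma \ref{forms}, and $G$ is the inverse of a discrete Schr\"odinger operator. Away from $\lambda=0$ this term changes the eigenvalue count in each sector by a bounded amount. It is nevertheless responsible for the asymmetry between the two ends of the spectrum, for the anomalous family, and for the finiteness of the negative spectrum. For inclusions of general shape we have obtained leading terms only. It remains open whether the logarithmic correction \eqref{digamma} and the count of negative eigenvalues extend to that setting. We have also not estimated the eigenfunctions pointwise, which would be needed to quantify the field enhancement at resonance.

\end{document}
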